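\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Br}{\mathrm{B}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{\Large\bf A short proof of the fusion procedure for the Brauer
algebra and of the evaluation homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isaev, Molev and Ogievetsky obtained the primitive idempotents of the
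Brauer algebra as values of a product of $R$-matrices. They also found an
evaluation homomorphism from the reflection algebra $\Br(\g_N)$ to
$\U(\g_N)$, where $\g_N$ is an orthogonal or symplectic Lie algebra.
We derive both theorems from one two-line factorization, which appears when
the spectral parameter and its reflection are treated as independent
variables.
\end{abstract}

\section{Introduction}\label{sec:int}

A {\it fusion procedure\/} expresses the primitive idempotents of an algebra
as values of a product of solutions of the Yang--Baxter equation. The first
such formula, for the symmetric group, is due to Jucys~\cite{j:yo}; see also
Cherednik~\cite{c:sb} and Nazarov~\cite{n:yc}. Molev~\cite{m:fp} showed that
the variables can be evaluated one at a time, each step producing a spectral
projector of a Jucys--Murphy element. Isaev and Molev~\cite{im:fp} carried
this method over to the Brauer algebra $\Bc_n(\om)$.

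A second procedure for $\Bc_n(\om)$ was found by Isaev, Molev and
Ogievetsky~\cite{imo:nf}. It is built from the $R$-matrices
\begin{equation}\label{rho}
\rho_{ij}(u)=1-\frac{s_{ij}}{u}+\frac{\ep_{ij}}{u-\vk},
\qquad \vk=\frac{\om}{2}-1,
\end{equation}
and uses the function
\begin{equation}\label{omega}
\Omega(u_1,\dots,u_n)=\prod_{1\leqslant i<j\leqslant n}\rho_{ij}(\vk-u_i-u_j)
\prod_{1\leqslant i<j\leqslant n}\rho_{ij}(u_i-u_j),
\end{equation}
where the pairs $(i,j)$ are ordered lexicographically in each product.
Their first main theorem \cite[Theorem~2.2]{imo:nf} says that a scalar
multiple of $\Omega$, evaluated at the contents of an updown tableau $T$,
is the idempotent $E_T$. Their second \cite[Theorem~3.3]{imo:nf} provides
a homomorphism $\Br(\g_N)\to\U(\g_N)$. We prove both in full, as
Theorems~\ref{thm:fus} and~\ref{thm:eval} below.

The main work in the original proof of the first theorem is
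\cite[Lemma~2.3]{imo:nf}. That lemma is strengthened to a statement in a
larger Brauer algebra and then reduced, by a second induction over tableaux,
to an equality of two triple products. These have to be expanded and
compared. The analogue for the Birman--Murakami--Wenzl algebra
\cite[Lemma~1]{imo:bmw} is also proved by expansion. For a recent use of the
same inductive scheme see \cite{jklmz}.

We replace $\vk-u$ by an independent variable $v$. The two triple products
are then exchanged by $u\leftrightarrow v$, and each of them reduces in two
lines to
\begin{equation}\label{sym}
(u-w)(v-w)-\ep
\end{equation}
for certain elements $w$ and $\ep$ of the algebra. This expression is
symmetric in $u$ and $v$, so no terms remain to be compared. The value of
$\vk$ plays no part in the argument, and the limit $v\to\infty$ gives the
main lemma of \cite{im:fp} as well.

The second theorem is proved in \cite{imo:nf} by a separate and longer
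calculation. It uses two lemmas on an auxiliary quadratic element, several
exchange relations with correction terms, and the cancellation of four such
terms. The earlier $q$-analogue of Isaev and
Ogievetsky~\cite[Proposition~2]{io:bs} also rests on a long direct
calculation. We avoid these calculations. After multiplication by any of the
idempotents, the fusion identity brings the proposed solution of the
reflection equation to Sklyanin's form $L(u)L(-u)^{-1}$. So the equation
holds in the generic Brauer algebra, hence in every tensor representation,
and hence in $\U(\g_N)$.

Several ingredients are taken from earlier work. The induction on $n$ and
the last evaluation follow \cite{m:fp}. The reordering of \eqref{omega} and
the use of partial sums of a Jucys--Murphy element follow
\cite{im:fp,imo:nf}, and the relations for these sums go back to
\cite{n:yo}. The link between fusion and Sklyanin's solutions appears in
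\cite[Proposition~4.1]{imo:nf}, where it identifies two modules for large
$N$ after the homomorphism has been constructed. Fusion formulas with a free
parameter are known for the symmetric group \cite{imo:nf}, the Hecke algebra
\cite{imo:bmw} and the walled Brauer algebra \cite{bo:wb}. What appears to
be new here is the two-variable identity with its proof through \eqref{sym},
and the deduction of the evaluation homomorphism from that identity.

We quote only the standard properties of the Jucys--Murphy elements,
the Yang--Baxter and unitarity relations for \eqref{rho}, Brauer's action on
tensors and the Poincar\'e--Birkhoff--Witt theorem.
No result of \cite{imo:nf} is assumed.

\section{Fusion procedure}\label{sec:fus}

Let $\om$ be an indeterminate. The {\it Brauer algebra\/} $\Bc_n(\om)$
\cite{b:aw} has a basis over $\CC(\om)$ consisting of the diagrams which
match in pairs the dots of two rows of $n$ dots. Diagrams are multiplied by
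stacking, and each closed loop is replaced by a factor $\om$. For $i\ne j$
let $s_{ij}=s_{ji}$ be the diagram of the transposition of $i$ and $j$. Let
$\ep_{ij}=\ep_{ji}$ be the diagram which joins $i$ to $j$ in each row and
has all other edges vertical. Conjugation by a permutation permutes the
indices of these elements, and elements with disjoint indices commute.
For distinct $i,j,k$ we have
\begin{equation}\label{diag}
s_{ij}\ep_{ij}=\ep_{ij}s_{ij}=\ep_{ij},\qquad
\ep_{ij}^2=\om\,\ep_{ij},\qquad
s_{ij}\ep_{jk}=\ep_{ik}\ep_{jk}.
\end{equation}
The functions \eqref{rho} satisfy the Yang--Baxter and unitarity
relations~\cite{zz:rf}:
\begin{gather}
\rho_{ij}(u)\,\rho_{ik}(u+v)\,\rho_{jk}(v)
=\rho_{jk}(v)\,\rho_{ik}(u+v)\,\rho_{ij}(u),\label{ybe}\\
\rho_{ij}(u)\,\rho_{ij}(-u)=1-u^{-2}.\label{unit}
\end{gather}

We embed $\Bc_{r-1}(\om)$ in $\Bc_r(\om)$ by adding a vertical edge. This
subalgebra commutes with the {\it Jucys--Murphy element\/}
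\[
x_r=\frac{\om-1}{2}+\sum_{i=1}^{r-1}(s_{ir}-\ep_{ir}).
\]
An {\it updown tableau\/} of length $n$ is a sequence
$T=(\Lambda_1,\dots,\Lambda_n)$ of Young diagrams, reached from the empty
diagram by adding or removing one box at each step. If step $r$ involves the
box in row $i$ and column $j$, then the {\it content\/} $c_r=c_r(T)$ is
$(\om-1)/2+j-i$ for an addition and the negative of this for a removal.
In particular, $c_1=x_1$. The tableaux $T$ of length $n$ which extend a given
tableau $U$ of length $n-1$ have distinct contents $c_n(T)$.

The tableaux of length $n$ label a complete set of orthogonal primitive
idempotents $E_T\in\Bc_n(\om)$. These are determined by $E_T=1$ for $n=1$ and
by the relations
\begin{equation}\label{idem}
E_T\,x_r=c_r(T)\,E_T\quad(1\leqslant r\leqslant n),\qquad
E_U=\sum_{T\text{ extends }U}E_T.
\end{equation}
For these facts about $x_r$ and $E_T$ see \cite{lr:rh} and \cite{n:yo}.

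For a tableau $T$ with contents $c_1,\dots,c_n$ put
\begin{equation}\label{omt}
\Omega_T(u_1,\dots,u_n)=\prod_{r=2}^n
\bigg(\frac{(u_r-c_r)(u_r+c_1-\vk)}{(u_r-c_1)(u_r+c_r-\vk)}
\prod_{i=1}^{r-1}\frac{(u_r-u_i)^2}{(u_r-u_i)^2-1}\bigg)\,
\Omega(u_1,\dots,u_n).
\end{equation}

\begin{thm}\label{thm:fus}
For every updown tableau $T$ the following consecutive evaluations are
defined, and
\[
\Omega_T(u_1,\dots,u_n)\big|_{u_1=c_1}\big|_{u_2=c_2}\cdots\big|_{u_n=c_n}=E_T.
\]
\end{thm}

\begin{proof}
The case $n=1$ is trivial. Let $n\geqslant2$, let
$U=(\Lambda_1,\dots,\Lambda_{n-1})$, and assume the theorem for $U$.
Extend the scalars by independent variables $u,v$ and set
\[
r_k(u,v)=1-\frac{s_{kn}}{v-c_k}-\frac{\ep_{kn}}{u+c_k}
\quad(1\leqslant k<n),\qquad K(z)=\frac{v-z}{u-z}.
\]

\begin{lem}\label{lem:key}
We have
\begin{equation}\label{key}
E_U\,r_{n-1}(u,v)\cdots r_1(u,v)\,K(c_1)
=E_U\,K(x_n)\,r_{n-1}(v,u)\cdots r_1(v,u).
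\end{equation}
\end{lem}

\begin{proof}
Let $y_k=c_1+\sum_{i=1}^k(s_{in}-\ep_{in})$, so that $y_0=c_1$ and
$y_{n-1}=x_n$. Fix $k$ with $1\leqslant k<n$ and write $s=s_{kn}$,
$\ep=\ep_{kn}$, $y=y_k$, $z=y_{k-1}$. Then
\[
y+\ep=z+s,\qquad sz=x_ks,\qquad yx_k=x_ky,\qquad y\ep=-x_k\ep.
\]
The first two relations follow from the definitions. The third is
$x_{k+1}x_k=x_kx_{k+1}$ with the index $k+1$ renamed $n$. For the fourth,
apply \eqref{diag} to $(x_k+y)\ep$: the terms with $i<k$ cancel, and the rest
is $(\om-1+s-\ep)\ep=0$.

Let $W$ be any element with $Wx_k=c_kW$. By the last three relations,
\[
W(u-y)\,s\,(v-z)=(v-c_k)\,W(u-y)\,s,\qquad W(u-y)\,\ep=(u+c_k)\,W\ep.
\]
So both denominators of $r_k(u,v)$ cancel in the product
\begin{equation}\label{factor}
\begin{aligned}
W(u-y)\,r_k(u,v)\,(v-z)&=W\big[(u-y)(v-z)-(u-y)\,s-\ep\,(v-z)\big]\\
&=W\big[(u-y-\ep)(v-z-s)-\ep\big].
\end{aligned}
\end{equation}
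Since $y+\ep=z+s$, the last bracket is symmetric in $u$ and $v$. Hence
\eqref{factor} also equals $W(v-y)\,r_k(v,u)\,(u-z)$. As $y$ commutes with
$x_k$, we may replace $W$ by $W(u-y)^{-1}$. Dividing on the right by $u-z$,
we get
\[
W\,r_k(u,v)\,K(y_{k-1})=W\,K(y_k)\,r_k(v,u).
\]
This applies to $W=E_U\,r_{n-1}(u,v)\cdots r_{k+1}(u,v)$, because $x_k$
commutes with $r_j(u,v)$ for $j>k$. Taking $k=1,\dots,n-1$ in turn moves $K$
through the product and gives \eqref{key}.
\end{proof}

From now on let $v=\vk-u$. Then $r_k(u,v)=\rho_{kn}(v-c_k)$ and
$r_k(v,u)=\rho_{kn}(u-c_k)$, so the lemma reads
\begin{multline}\label{step}
E_U\,\rho_{n-1,n}(v-c_{n-1})\cdots\rho_{1n}(v-c_1)\\
{}\times\rho_{1n}(u-c_1)^{-1}\cdots\rho_{n-1,n}(u-c_{n-1})^{-1}
=E_U\,\frac{K(x_n)}{K(c_1)}.
\end{multline}

To find this product inside $\Omega$, put $u=u_n$, $a_i=\rho_{in}(v-u_i)$ and
$b_i=\rho_{in}(u_i-u)$. Let $A$ and $B$ be the two products which form
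$\Omega(u_1,\dots,u_{n-1})$ in \eqref{omega}. Then
\[
\Omega(u_1,\dots,u_n)=A\,a_1\cdots a_{n-1}\,B\,b_1\cdots b_{n-1}
=AB\,a_{n-1}\cdots a_1\,b_1\cdots b_{n-1}.
\]
The first equality only permutes factors with disjoint indices. For the
second, \eqref{ybe} gives
$a_ia_j\,\rho_{ij}(u_i-u_j)=\rho_{ij}(u_i-u_j)\,a_ja_i$. Thus moving the
factors $\rho_{12},\dots,\rho_{1,n-1}$ of $B$ to the left carries $a_1$ past
$a_2,\dots,a_{n-1}$, moving $\rho_{23},\dots,\rho_{2,n-1}$ carries $a_2$ past
$a_3,\dots,a_{n-1}$, and so on.

Therefore $\Omega_T$ is the product of $\Omega_U$, of
$a_{n-1}\cdots a_1\,b_1\cdots b_{n-1}$, and of the scalar factor with $r=n$
in \eqref{omt}. Every linear factor in the denominators of the last two
involves $u$, so both are regular under the first $n-1$ evaluations. These
evaluations turn $\Omega_U$ into $E_U$. In the scalar factor, the first
fraction is $K(c_1)/K(c_n)$, and by \eqref{unit} the other fractions convert
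each $b_i$ into $\rho_{in}(u-u_i)^{-1}$. By \eqref{step} and \eqref{idem},
the first $n-1$ evaluations of $\Omega_T$ thus give
\[
E_U\,\frac{K(x_n)}{K(c_n)}
=E_T+\sum_{T'}\frac{(u-c_n)\,(v-c_n(T'))}{(u-c_n(T'))\,(v-c_n)}\,E_{T'},
\]
where $T'$ runs over the other extensions of $U$. Each term of the sum
vanishes at $u=c_n$, since $c_n(T')\ne c_n$ and $\vk\ne2c_n$ (compare the
coefficients of $\om$).
\end{proof}

The theorem is also stated in \cite{imo:nf} with a normalization by powers of
$u_r-c_r$. To recover that form, set
\[
\varphi_r(u)=\frac{(u-c_1)(u+c_r-\vk)}{(u-c_r)(u+c_1-\vk)}
\prod_{i=1}^{r-1}\Big(1-\frac{1}{(u-c_i)^2}\Big),
\]
so that $\varphi_1=1$. Let $h_r\,(u-c_r)^{-p_r}$, with $h_r\ne0$, be the
leading term of the Laurent expansion of $\varphi_r(u)$ at $u=c_r$.

\begin{cor}\label{cor:exp}
The following consecutive evaluations are defined, and
\[
(u_1-c_1)^{p_1}\cdots(u_n-c_n)^{p_n}\,\Omega(u_1,\dots,u_n)
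\big|_{u_1=c_1}\cdots\big|_{u_n=c_n}=h_1\cdots h_n\,E_T.
\]
\end{cor}

\begin{proof}
By \eqref{omt}, the function is $\Omega_T$ times one scalar factor for each
$r$. The first $r-1$ evaluations turn that factor into
$(u_r-c_r)^{p_r}\varphi_r(u_r)$, and the next one turns it into $h_r$.
\end{proof}

Grouping equal linear factors in $\varphi_r$ gives the combinatorial
expressions for the exponents $p_r$ and the constant $h(T)=h_1\cdots h_n$ used
in \cite[Corollary~2.5]{imo:nf}.\footnote{If step $r$ removes a box with
$j-i=k$, then $(2c_r-\vk)/(c_r+c_1-\vk)=(4k+3\om-4)/(2k+\om-2)$. The arXiv
text of \cite{imo:nf} has $6\om$ in place of $3\om$ here, apparently a
misprint; see Example~\ref{ex:two}.}

\begin{example}\label{ex:two}
For $T=((1),\varnothing)$ we have $c_2=-c_1$, $p_2=1$ and
$h_2=-\om(3\om-4)/(\om-1)$. Direct evaluation of $(u_2-c_2)\,\Omega(u_1,u_2)$
gives
\[
-\ep_{12}\,\rho_{12}(\om-1)=-\frac{3\om-4}{\om-1}\,\ep_{12},
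\]
in agreement with $E_T=\ep_{12}/\om$.
\end{example}

\begin{remark}
The last step in the proof of Theorem~\ref{thm:fus} remains valid when $v$ is
an independent variable. So Lemma~\ref{lem:key} gives a recurrence with a free
parameter:
\[
E_T=\frac{K(c_1)}{K(c_n)}\,E_U\,r_{n-1}(u,v)\cdots r_1(u,v)\,
r_1(v,u)^{-1}\cdots r_{n-1}(v,u)^{-1}\Big|_{u=c_n}.
\]
As $v\to\infty$, the factors $r_k(u,v)$ and $r_k(v,u)$ tend to
$1-\ep_{kn}/(u+c_k)$ and $1-s_{kn}/(u-c_k)$. Relation \eqref{key}, divided by
$v$, then becomes \cite[Lemma~3.6]{im:fp}. The two known fusion procedures
for $\Bc_n(\om)$ thus come from the cases $v=\infty$ and $v=\vk-u$ of one
identity.
\end{remark}

\section{Evaluation homomorphisms}\label{sec:eval}

Fix an invertible complex $N\times N$ matrix $G$ with $G^t=\pm G$. Upper signs
will refer to the orthogonal case and lower signs to the symplectic case.
Let $e_{ij}\in\End\CC^N$ be the matrix units and $E_{ij}$ the standard basis
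of $\gl_N$. Put
\[
E=\sum_{i,j}e_{ij}\ot E_{ij},\qquad F=E-GE^tG^{-1}.
\]
The entries of $F$ span the Lie algebra $\g_N=\mathfrak{o}_N$ or
$\mathfrak{sp}_N$. With subscripts indicating tensor factors, define
\[
P=\sum_{i,j}e_{ij}\ot e_{ji},\qquad
Q=G_1\Big(\sum_{i,j}e_{ij}\ot e_{ij}\Big)G_1^{-1},\qquad
R(u)=1-\frac{P}{u}+\frac{Q}{u-\kappa},
\]
where $\kappa=N/2\mp1$. The {\it reflection algebra\/} $\Br(\g_N)$ is
generated by the entries of the $N\times N$ matrices $S^{(r)}$ in the series
$S(u)=1+\sum_{r\geqslant1}S^{(r)}u^{-r}$. Its defining relations are
$S(u)S(-u)=1$ and
\begin{equation}\label{re}
R(u-v)\,S_1(u)\,R(u+v)\,S_2(v)=S_2(v)\,R(u+v)\,S_1(u)\,R(u-v),
\end{equation}
where $u$ and $v$ are again independent.

\begin{thm}\label{thm:eval}
There is an algebra homomorphism $\Br(\g_N)\to\U(\g_N)$ such that
\begin{equation}\label{ev}
S(u)\mapsto\frac{u+F-N/4}{u-F+N/4}.
\end{equation}
\end{thm}

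\begin{proof}
The relation $S(u)S(-u)=1$ clearly holds for \eqref{ev}. We first prove the
counterpart of \eqref{re} in $\Bc_{n+2}(\om)$ for any $n\geqslant1$.
Put $a=n+1$ and $b=n+2$, and for $p\in\{a,b\}$ set
\[
f_p=\sum_{i=1}^n(\ep_{ip}-s_{ip}),\qquad
\sigma_p(u)=\frac{u+f_p-\om/4}{u-f_p+\om/4}.
\]
Write $\rho=\rho_{ab}(u-v)$ and $\rho'=\rho_{ab}(u+v)$. These two elements
commute by \eqref{diag}.

\begin{lem}\label{lem:re}
In $\Bc_{n+2}(\om)$ we have
\begin{equation}\label{reb}
\rho\,\sigma_a(u)\,\rho'\,\sigma_b(v)=\sigma_b(v)\,\rho'\,\sigma_a(u)\,\rho.
\end{equation}
\end{lem}

\begin{proof}
Let $U$ be an updown tableau with contents $c_1,\dots,c_n$, and put
\[
L_p(u)=\rho_{np}(u+\vk/2-c_n)\cdots\rho_{1p}(u+\vk/2-c_1).
\]
In \eqref{step} replace $n$ by $n+1$ and $(u,v)$ by $(\vk/2-u,\vk/2+u)$.
Since $\vk/2-c_1=-\om/4$ and $x_{n+1}=c_1-f_a$, we obtain
\begin{equation}\label{dress}
E_U\,L_p(u)\,L_p(-u)^{-1}=\frac{u+\om/4}{u-\om/4}\,E_U\,\sigma_p(u)
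\end{equation}
for $p=a$. Conjugation by $s_{ab}$ gives the case $p=b$.

The products $L_p(u)L_p(-u)^{-1}$ satisfy the reflection equation by
Sklyanin's argument~\cite{s:bc}, which we recall. Applying \eqref{ybe} once
for each index $1,\dots,n$ gives
\[
\rho_{ab}(u-v)\,L_a(u)\,L_b(v)=L_b(v)\,L_a(u)\,\rho_{ab}(u-v),
\]
and the same holds with $a$ and $b$ interchanged. Abbreviate $L_a=L_a(u)$,
$\bar L_a=L_a(-u)^{-1}$, $L_b=L_b(v)$ and $\bar L_b=L_b(-v)^{-1}$. Using these
relations with the four choices of signs of $u$ and $v$, we get
\[
\rho\,L_a\bar L_a\,\rho'\,L_b\bar L_b
=\rho\,L_aL_b\,\rho'\,\bar L_a\bar L_b
=L_bL_a\,\rho'\,\bar L_b\bar L_a\,\rho
=L_b\bar L_b\,\rho'\,L_a\bar L_a\,\rho.
\]

Multiply the first and last expressions on the left by $E_U$. This idempotent
lies in $\Bc_n(\om)$, so it commutes with $\rho$, $\rho'$, $f_a$ and $f_b$.
We can therefore apply \eqref{dress} twice on each side. The scalar factors
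cancel, leaving \eqref{reb} multiplied by $E_U$. The lemma follows because
$\sum_UE_U=1$.
\end{proof}

Clear the denominators of $\rho$ and $\rho'$ in \eqref{reb} and expand in
$u^{-1}$ and $v^{-1}$. All coefficients lie in the $\CC[\om]$-span of the
diagrams. So the identity can be specialized at $\om=\pm N$, whether or not
the specialized algebra is semisimple. By \cite{b:aw}, the algebra
$\Bc_{n+2}(\pm N)$ acts on $(\CC^N)^{\ot(n+2)}$ by
\[
s_{ij}\mapsto\pm P_{ij},\qquad \ep_{ij}\mapsto\pm Q_{ij}.
\]
Here $\vk=\pm\kappa$, so $\rho_{ab}(\pm u)$ acts as $R_{ab}(u)$.

Let $V$ be the space $\CC^N$ with the action $E_{ij}\mapsto-e_{ji}$ of
$\gl_N$. This action sends $F$ to $Q-P$. Identify the first $n$ tensor factors
with the module $V^{\ot n}$. Then $F_p$ acts as
$\sum_{i=1}^n(Q_{ip}-P_{ip})$, which is also the action of $\pm f_p$. Hence
$\sigma_p(\pm u)$ acts as the matrix \eqref{ev} placed in the factor $p$.
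Replacing $(u,v)$ by $(\pm u,\pm v)$ in \eqref{reb}, we see that \eqref{ev}
satisfies \eqref{re} in the module $V^{\ot n}$, for every $n\geqslant1$.

It remains to use the classical fact that no nonzero $X\in\U(\g_N)$
annihilates all these modules. This is clear for scalars, so let $X$ have
filtration degree $n\geqslant1$. Since $\g_N$ acts on $V$ faithfully by
traceless operators, it embeds in $\End V/\CC1$. Project the image of $X$ in
$(\End V)^{\ot n}$ to $(\End V/\CC1)^{\ot n}$. Products of fewer than $n$
elements of $\g_N$ go to zero, while a product $X_1\cdots X_n$ goes to
$\sum_{\pi\in\mathfrak S_n}X_{\pi(1)}\ot\dots\ot X_{\pi(n)}$. So $X$ goes to
the symmetrization of its Poincar\'e--Birkhoff--Witt symbol in
$\mathrm{S}^n(\g_N)$, which is nonzero. Thus \eqref{ev} satisfies \eqref{re}
over $\U(\g_N)$.
\end{proof}

\end{document}
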